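\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\foe}{f_{\mathrm{oe}}}
\newcommand{\fo}{f_o}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\1}{\mathbf 1}

\title{A Greedy Proof of the Bound on Odd-Even Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices, none of them isolated, and assign a parity
$\ell(v)$ to each vertex $v$. Denote by $h_\ell(G)$ the largest order of an
induced subgraph in which every degree has the assigned parity. Guo, Gutin,
Hao, Shi, Zhang and Zhou proved that $h_\ell(G)\ge 2n/11$.

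We give a short, self-contained proof of the stronger bound $h_\ell(G)\ge n/5$.
A greedy procedure that ignores the labels finds a total dominating set of size
at most $2h_\ell(G)$, and a uniformly random subset of this set does the rest.
We also show that $h_\ell(G)$ is at least the domination number of $G$, and
deduce the refined form of their theorem.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, $n$ is the order of $G$, and congruences are
modulo $2$. The number of neighbours of a vertex $v$ in a set $S$ is denoted by
$d_S(v)$. Given a labelling $\ell:V(G)\to\F_2$, call $S\subseteq V(G)$
\emph{$\ell$-admissible} if $d_S(v)\equiv\ell(v)$ for all $v\in S$. Write
$h_\ell(G)$ for the size of a largest such set, $\foe(G)$ for the minimum of
$h_\ell(G)$ over all $\ell$, and $\fo(G)$ for its value when all labels are $1$.
The empty set is admissible, and $\foe(H)\le\foe(G)$ for every induced subgraph
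$H$ of $G$. A set $D$ is \emph{dominating} if each vertex outside $D$ has a
neighbour in $D$, and \emph{total dominating} if each vertex of $G$ has one.
The least size of a dominating set is $\gamma(G)$.

Suppose that $G$ has no isolated vertices. Ferber and Krivelevich~\cite{FK}
showed that $\fo(G)\ge n/10000$, and Ai et al.~\cite{Ai} deduced a linear bound
on $\foe(G)$. Gutin, Hao and Zhou~\cite{GHZ} raised the latter to $2n/21$.
Zeng~\cite{Zeng} proved $\fo(G)\ge n/5$ by means of odd cuts, and Guo et
al.~\cite[Theorem~8]{Guo} extended his method to obtain $\foe(G)\ge 2n/11$.
This theorem, the first main result of~\cite{Guo}, is our subject; their
separate results on bipartite graphs and on the independence number are not
treated here.

The proof in~\cite{Guo} takes a minimum dominating set from a theorem of
Bollob\'as and Cockayne~\cite{BC} and sorts its vertices by the labels on their
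private neighbours. It then balances three constructions, one of which samples
vertices with three different probabilities. In Section~\ref{sec:greedy} we
replace all of this by one greedy rule: \emph{while some vertex has no chosen
neighbour, choose it together with any one of its neighbours}. Each step
attaches a leaf to the graph induced by the chosen vertices, and thereby raises
$\foe$ of that graph. Uniform sampling from the final set then gives
$\foe(G)\ge n/5$. The only tool retained from~\cite{Guo} is a one-sided parity
lemma, which is proved in full in Section~\ref{sec:onesided}. These two
sections contain the whole proof. Section~\ref{sec:domination} is a supplement
that recovers the additional inequalities in the statement
of~\cite[Theorem~8]{Guo}.

Sampling from a dominating set and correcting a parity with a private neighbour
both go back to Scott~\cite{Scott}, and the final trade-off is modelled on
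Zeng's. Greedy domination by adjacent pairs is a standard device, and the pairs
form an ordered matching in the sense of~\cite{CV}. Our contribution is to link
this device to admissible sets. We claim no priority for the constant $1/5$:
Liu~\cite[Section~2]{Liu} attributes $\foe(G)\ge n/5$ to Guo et al.,
presumably referring to a later version of~\cite{Guo}. We have not seen that
version, and our comparisons are with the one proving $2n/11$.

\section{A One-sided Parity Lemma}\label{sec:onesided}

The following statement is~\cite[Corollary~6]{Guo}. It combines the completion
argument of that paper with Zeng's use of Gallai's even-partition theorem. We
follow the compact presentation of Liu~\cite[Lemma~2.1]{Liu}, who used it to
obtain the bound $n/8$.

\begin{lemma}\label{lem:onesided}
If $P,Q\subseteq V(G)$ are disjoint and $d_P(q)\equiv\ell(q)$ for all $q\in Q$,
then $h_\ell(G)\ge|Q|/2$.
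\end{lemma}

\begin{proof}
Keeping $Q$ fixed, shrink $P$ to a minimal set with this property. The columns
of the $Q\times P$ adjacency matrix are then independent over $\F_2$, since a
nonempty set of columns with zero sum could be removed from $P$. So some $|P|$
rows form a basis of $\F_2^P$, and a subset of these rows sums to
$(d_Q(p)+\ell(p))_{p\in P}$. Delete the corresponding vertices from $Q$ to get
$Q'$. Then $Z:=P\cup Q'$ has at least $|Q|$ vertices, and
\begin{equation}\label{eq:cut}
d_{Q'}(p)\equiv\ell(p)\quad(p\in P),\qquad d_P(q)\equiv\ell(q)\quad(q\in Q').
\end{equation}

Let $L$ be the Laplacian matrix of $G[Z]$ over $\F_2$, and let $d$ be its
diagonal, the vector of degrees. For a colouring $x\in\F_2^Z$, the entry
$(Lx)_v=\sum_{w\in N(v)\cap Z}(x_v+x_w)$ is the parity of the number of
neighbours of $v$ of the other colour. Thus~\eqref{eq:cut} says that
$L\1_P=\ell|_Z$. As $L$ is symmetric, $d^\top z=z^\top Lz=0$ for all
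$z\in\ker L$, and hence $d=Ly$ for some $y$. Under the colouring $x:=y+\1_P$,
the numbers of neighbours of the same colour have parity vector
$d+Lx=\ell|_Z$. Both colour classes are therefore $\ell$-admissible, and one of
them has at least $|Z|/2\ge|Q|/2$ vertices.
\end{proof}

\section{Greedy Domination}\label{sec:greedy}

\begin{lemma}\label{lem:leaf}
If $v$ is a leaf of a graph $H$ and $u$ is its neighbour, then
$\foe(H)\ge\foe(H-\{u,v\})+1$.
\end{lemma}

\begin{proof}
Fix a labelling $\ell$ of $H$. If $\ell(v)=0$, add $v$ to a largest
$\ell$-admissible set of $H-\{u,v\}$. If $\ell(v)=1$, flip the labels of the
neighbours of $u$, and let $S$ be a largest admissible set of $H-\{u,v\}$ for
the new labels. In both $S\cup\{u\}$ and $S\cup\{u,v\}$, all vertices other
than $u$ have the parity required by $\ell$. The degrees of $u$ in the two sets
differ by one, so one of the sets is $\ell$-admissible.
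\end{proof}

\begin{theorem}\label{thm:main}
If $G$ has $n$ vertices and none is isolated, then $h_\ell(G)\ge n/5$ for every
labelling~$\ell$. In particular,
$\foe(G)\ge\lceil n/5\rceil\ge\lceil 2n/11\rceil$.
\end{theorem}

\begin{proof}
Start with $D=\emptyset$. While some vertex $v$ has no neighbour in $D$, pick a
neighbour $u$ of $v$ and add both vertices to $D$. At no stage does $G[D]$ have
an isolated vertex, so $u$ and $v$ are both new, and $v$ is a leaf of
$G[D\cup\{u,v\}]$. Each step thus increases $|D|$ by two and, by
Lemma~\ref{lem:leaf}, increases $\foe(G[D])$ by at least one. We end with a
total dominating set $D$ satisfying
\[
|D|\le 2\foe(G[D])\le 2h_\ell(G).
\]

Let $P$ be a uniformly random subset of $D$, and put
$Q:=\{v\in V(G)\setminus P: d_P(v)\equiv\ell(v)\}$. Every vertex $v$ has a
neighbour in $D$, so $d_P(v)\equiv\ell(v)$ holds with probability $1/2$,
independently of whether $v\in P$. Hence $v\in Q$ with probability $1/2$ if
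$v\notin D$, and with probability $1/4$ if $v\in D$. Lemma~\ref{lem:onesided}
applies to every outcome, so
\[
2h_\ell(G)\ \ge\ \E|Q|\ =\ \frac n2-\frac{|D|}4\ \ge\ \frac n2-\frac{h_\ell(G)}2 .
\]
This rearranges to $h_\ell(G)\ge n/5$.
\end{proof}

\section{Bounds Using the Domination Number}\label{sec:domination}

Besides the bound $2n/11$, the statement of~\cite[Theorem~8]{Guo} contains two
inequalities involving a minimum dominating set. Both follow from the next
proposition, which Zeng~\cite[Theorem~3.2]{Zeng} proved in the case where all
labels are $1$.

\begin{proposition}\label{prop:gamma}
If $G$ has no isolated vertices, then
$h_\ell(G)\ge\max\{\gamma(G),\,(n-\gamma(G))/4\}$ for every labelling $\ell$.
\end{proposition}

\begin{proof}
For the second bound, sample $P$ as above from a minimum dominating set. Each
vertex outside that set lies in $Q$ with probability $1/2$, so
$2h_\ell(G)\ge\E|Q|\ge(n-\gamma(G))/2$.

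We prove the first bound, for all labellings at once, by induction on $n$; the
case $n=0$ is trivial. Let $v$ have minimum degree $\delta$, let $N:=N(v)$ and
$I:=\{w:N(w)=N\}$, and fix $u\in N$. The graph $G':=G-(I\cup N)$ has no
isolated vertex: such a vertex would have all its neighbours in $N$, and so
would lie in $I$ by the minimality of $\delta$.

Let $J$ be a largest subset of $I$ with a common label. We argue as in
Lemma~\ref{lem:leaf}. If that label is $0$, add $J$ to a largest admissible set
of $G'$. If it is $1$, flip the labels on $N(u)$, take a largest admissible set
of $G'$, and add $u$ together with all or all but one of the vertices of $J$,
as the parity at $u$ requires. By induction, $h_\ell(G)\ge\gamma(G')+|J|$. Now
$\{u,v\}$ dominates $I\cup N$, and one of these two vertices suffices if
$|I|=1$ or $\delta=1$. We may therefore assume that $\delta\ge2$ and that, for
every choice of $v$, the set $I$ consists of two vertices with different
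labels.

\medskip\noindent\emph{Case 1: $G-I$ has no isolated vertex.}
Flip the labels on $N$, take a largest admissible set $S$ of $G-I$, and add the
vertex of $I$ whose label is congruent to $|S\cap N|$. The result is
$\ell$-admissible. Since $u$ dominates $I$, induction gives
$h_\ell(G)\ge\gamma(G-I)+1\ge\gamma(G)$.

\medskip\noindent\emph{Case 2: some vertex $w$ is isolated in $G-I$.}
Then $N(w)=I$ and $\delta=2$. Our assumption, applied to $w$, gives a vertex
$w'$ of the opposite label with $N(w')=I$. Hence $N=\{w,w'\}$, and $I\cup N$
induces a $4$-cycle that is a component of $G$. Its two vertices labelled $1$
are adjacent. Adding them to a largest admissible set of $G'$ gives
$h_\ell(G)\ge\gamma(G')+2\ge\gamma(G)$.
\end{proof}

In~\cite{Guo} the following bound is stated for a particular choice of $D$ and
$T$.

\begin{corollary}
Let $G$ have no isolated vertices, let $D$ be a minimum dominating set, and let
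$T\subseteq D$. For every labelling $\ell$,
\[
h_\ell(G)\ge\max\left\{\frac{|D|}2+\frac{|T|}4,\ \frac{4n-2|D|-|T|}{18}\right\}.
\]
\end{corollary}

\begin{proof}
The first term is at most $\gamma(G)$, and the second is at most
$\frac19\gamma(G)+\frac89\cdot\frac{n-\gamma(G)}4$. Apply
Proposition~\ref{prop:gamma}.
\end{proof}

\section{Open Problems}

Let $c_{\rm oe}$ be the infimum of $\foe(G)/n$ over nonempty graphs without
isolated vertices. Theorem~\ref{thm:main} and the complement of $C_7$ show that
$1/5\le c_{\rm oe}\le 2/7$, and Guo et al.~\cite{Guo} suggest that the upper
bound is the truth. Lemma~\ref{lem:onesided} alone cannot improve the lower
bound: in a $5$-cycle with all labels $1$, every pair $P,Q$ as in that lemma
has $|Q|\le2$. Can Lemmas~\ref{lem:onesided} and~\ref{lem:leaf} be combined
within a single admissible set to prove $c_{\rm oe}\ge1/4$?

\end{document}
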